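\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=cyan}

\title[The converse ghost lemma]{The converse ghost lemma for the derived category of a commutative noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Dnil}{\mathsf{D}^{\mathrm{nil}}_{-}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
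\newcommand{\id}{\mathrm{id}}
\newcommand{\shift}{{\mathsf{\Sigma}}}
\newcommand{\gin}{{\mathsf{gin}}}
\newcommand{\cogin}{{\mathsf{cogin}}}
\newcommand{\level}{{\mathsf{level}}}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\begin{abstract}
We prove that level and ghost index coincide in the bounded derived category of every commutative noetherian ring. Previously this was known when the ring has a dualizing complex. The same argument gives both the converse ghost lemma and the converse coghost lemma for Noether algebras, for graded-commutative DG algebras with noetherian homology, and for proper schemes over a noetherian ring. We also show that both lemmas fail on a smooth quasi-projective surface, over a noncommutative principal ideal domain, and over a DG algebra whose homology is only degreewise noetherian.
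\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the number of steps needed to build one complex from another, and whether that number can be read off from the morphisms of the bounded derived category. For a commutative noetherian ring $R$, write $\D^f_b(R)$ for the derived category of complexes of $R$-modules whose total homology is finitely generated.

Let $M$ and $N$ be objects of a triangulated category $\T$. The level $\level^M_\T(N)$ is the least number of layers in which $N$ can be assembled from suspensions of $M$, with finite sums and direct summands allowed at no cost. Its finiteness is equivalent to $N$ lying in the thick subcategory generated by $M$. A morphism is $M$-ghost if it is sent to zero by $\Hom_\T(\shift^iM,-)$ for all $i$. The ghost index $\gin^M_\T(N)$ is the least $n$ for which every composition
\[
N\to N^1\to\cdots\to N^n
\]
of $M$-ghost maps in $\T$ vanishes. The coghost index $\cogin^M_\T(N)$ is the ghost index in the opposite category. The definitions are recalled in \ref{level} and \ref{ghost}.

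The \emph{ghost lemma}, which goes back to Kelly \cite{Kelly}, says that both indices are at most the level. It is the usual source of lower bounds for levels and for Rouquier dimension; see \cite{ABIM,Beli,BIKO,Christensen,Rouq}. A \emph{converse} (co)ghost lemma asserts that the bound is exact. For ghosts this holds when $M$ and $N$ are compact in a category with coproducts and the ghosts may have arbitrary targets; see \cite[Section 3]{DLS}. The difficulty is to find enough ghosts inside $\D^f_b(R)$.

Oppermann and \v{S}\v{t}ov\'{i}\v{c}ek \cite[Theorem 24]{OS} proved the converse coghost lemma for Noether algebras and for projective schemes over a noetherian ring. Letz \cite[2.13]{Letz} deduced the converse ghost lemma for $\D^f_b(R)$ when $R$ has a dualizing complex, and explained why the proof in \cite{OS} does not dualize in general: truncations of injective resolutions need not have finitely generated homology. For arbitrary $R$, Liu and Pollitz \cite[Theorem 3.1]{LP} proved a partial converse: $\level^M(N)$ is finite provided the ghost index of $N_\p$ with respect to $M_\p$ is finite for every prime $\p$. They left open whether ghost index and level are equal. Our first result, which is contained in Corollary \ref{c:equal}, answers that question.

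\begin{introthm}\label{intro1}
Let $R$ be a commutative noetherian ring. For all $M$ and $N$ in $\D^f_b(R)$,
\[
\gin^M_{\D^f_b(R)}(N)=\level^M_{\D^f_b(R)}(N).
\]
\end{introthm}

The proof uses complexes with finite length homology and finite injective dimension in place of truncated injective resolutions. Such complexes exist over every commutative noetherian ring, and Krull's intersection theorem shows that they detect all nonzero morphisms. The maps from all suspensions of $M$ to such a complex form a module of finite length. It follows that a ghost map into one of these complexes factors through a ghost map between two of them. As in \cite{OS}, this lets one work backwards along a chain of ghosts between unbounded complexes and replace its terms one at a time.

The argument treats ghosts and coghosts together, and applies more widely.

\begin{introthm}\label{intro2}
Let $\T$ be one of the following:
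\begin{enumerate}
\item $\D^f_b(A)$, where $A$ is a non-negatively graded DG algebra over a commutative noetherian ring $R$ and $\h(A)$ is a finitely generated $R$-module, for instance a Noether algebra;
\item $\D^f_b(A)$, where $A$ is a non-negatively graded, graded-commutative DG algebra and $\h(A)$ is a noetherian ring, possibly unbounded;
\item the bounded derived category of coherent sheaves on a scheme that is proper over a commutative noetherian ring.
\end{enumerate}
Then $\gin^M_\T(N)=\level^M_\T(N)=\cogin^M_\T(N)$ for all $M$ and $N$ in $\T$.
\end{introthm}

The second equality was known in the cases from \cite{OS} mentioned above, and in case (2) when $\h(A)$ is bounded \cite[Theorem 2.5]{LP}. The first was known in those cases given a dualizing complex or dualizing DG module; besides \cite{Letz}, see \cite[Lemma 3.4 and Remark 3.5]{LP} and \cite[Section 2]{LO}. Theorem \ref{main} is more precise than Theorem \ref{intro2}: it characterizes the morphisms that factor through an object of level at most $n$.

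It is natural to hope that Theorem \ref{intro2} extends to all noetherian schemes, all noetherian rings, and all DG algebras with degreewise noetherian homology. In Section \ref{s:counter} we show that each of these extensions is false.

\begin{introthm}\label{intro3}
Both the converse ghost lemma and the converse coghost lemma fail in the bounded derived category of each of the following:
\begin{enumerate}
\item a smooth quasi-projective complex surface, on which every vector bundle has ghost and coghost index at most $3$ with respect to $\cO$, while vector bundles of every level $1,2,\ldots,\infty$ occur;
\item a noncommutative principal ideal domain;
\item a non-negatively graded, graded-commutative DG algebra $A$ such that $\h_0(A)$ is noetherian and each $\h_i(A)$ is finitely generated over $\h_0(A)$.
\end{enumerate}
\end{introthm}

In particular, the question of whether the indices agree with the level in every triangulated category, recorded in \cite[2.7]{Letz} and \cite[2.8]{DLS}, has a negative answer even for objects of finite level on a smooth variety.

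\section{Derived Categories and Koszul Objects}\label{s:derived}

This section fixes the setting and collects the standard facts that are needed. Its goal is Proposition \ref{detect}, which says that morphisms are detected by objects of finite length.

Gradings are homological, and subcategories are full and closed under isomorphism. Throughout Sections \ref{s:derived}--\ref{s:main}, $R$ is a commutative noetherian graded ring with $R_i=0$ unless $i$ is even and non-negative. Thus $R_0$ is noetherian and each $R_i$ is finitely generated over it. The grading is needed only for Theorem \ref{intro2}(2); for everything else one may take $R=R_0$.

\begin{chunk}\label{linear}
For objects $X$ and $Y$ of a triangulated category, set
\[
\Hom_*(X,Y)\coloneqq\bigoplus_{i\in\Z}\Hom(\shift^iX,Y).
\]
The category is \emph{$R$-linear} if each $r\in R_d$ determines a natural transformation $\shift^d\to\id$ commuting with $\shift$, in such a way that the groups $\Hom_*(X,Y)$ are graded $R$-modules and composition is $R$-bilinear; see \cite{BIK}. A homogeneous element $r$ \emph{annihilates} $X$ if $r\cdot\id_X=0$. In that case it annihilates $\Hom_*(X,-)$ and $\Hom_*(-,X)$.

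We use two consequences of the long exact sequences for $\Hom_*$. First, if $X\to Y\to Z\to\shift X$ is an exact triangle, $r$ annihilates $X$, and $s$ annihilates $Z$, then $rs$ annihilates $Y$. Second, $r^2$ annihilates the cone of $r\colon\shift^dX\to X$.
\end{chunk}

\begin{chunk}\label{setting}
Let $\D$ be an $R$-linear triangulated category of one of the following two kinds.
\begin{enumerate}
\item[(A)] $\D=\D(A)$ is the derived category of left DG modules over a non-negatively graded DG ring $A$, not necessarily commutative, and $\h(A)=\Hom_*(A,A)$ is a finitely generated $R$-module.
\item[(S)] $R=R_0$, and $\D=\D(\X)$ is the derived category of quasi-coherent sheaves on a scheme $\X$ proper over $R$, with its natural $R$-linear structure.
\end{enumerate}
For $X$ in $\D$, let $\inf X$ and $\sup X$ be the infimum and supremum of $\{i\mid\h_i(X)\neq0\}$. Let $\D^f$ consist of those $X$ such that each $\h_i(X)$ is finitely generated over $\h_0(A)$ in case (A), and coherent in case (S). In case (A) this is the same as finite generation over $R_0$. The subcategories $\D^f_+$ and $\D^f_-$ of $\D^f$ are defined by $\inf X>-\infty$ and $\sup X<\infty$, respectively, and $\D^f_b$ is their intersection.
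\end{chunk}

\begin{example}\label{examples}
Parts (1) and (3) of Theorem \ref{intro2} fall under (A) and (S) with $R=R_0$. In part (2), let $R$ be the even part of $\h(A)$, acting on $\D(A)$ through multiplication by cycles. An $R$-submodule of the even or of the odd part of $\h(A)$ is the intersection of that part with the ideal it generates. Hence $R$ is noetherian and $\h(A)$ is finitely generated over $R$, so (A) holds.
\end{example}

\begin{chunk}\label{facts}
An object of $\D$ is \emph{perfect} if it lies in the thick subcategory generated by $A$ in case (A), and if it is a perfect complex in case (S). Perfect objects lie in $\D^f_+$. The following facts are standard.
\begin{enumerate}
\item[(D1)] The perfect objects are compact and generate $\D$, and homology commutes with coproducts.
\item[(D2)] If $\inf X>\sup Y$, then $\Hom(X,Y)=0$.
\item[(D3)] Let $P$ be perfect. There is an integer $c$ such that $\Hom(P,Y)=0$ for every $Y$ in $\D$ with $\h_i(Y)=0$ for $|i|\leq c$. The $R_0$-module $\Hom(P,Y)$ is finitely generated for $Y$ in $\D^f$, and the $R$-module $\Hom_*(P,P')$ is finitely generated for $P'$ perfect.
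\item[(D4)] For $X$ in $\D^f_+$ and $m\in\Z$, there is a morphism $P\to X$ with $P$ perfect whose cone $C$ satisfies $\inf C>m$.
\end{enumerate}
For (D1) see \cite{Keller} and \cite{Neeman}; (D2) is the orthogonality of the standard t-structure. In case (A), (D3) is clear for $P=P'=A$ and passes to the thick subcategory generated by $A$. In case (S), it follows from $\Hom(P,Y)=\h^0(\X,P^\vee\otimes^{\mathbf L}Y)$, since $\X$ has finite cohomological dimension and coherent sheaves on $\X$ have finitely generated cohomology.

In case (S), (D4) is \cite[Theorem 4.1]{LN}. In case (A), start from $P=0$. Given $P\to X$ with cone $C$ and $\inf C\geq j$, choose $\shift^jA^b\to C$ surjective on $\h_j$. Its cone $C'$ lies in $\D^f_+$ and has $\inf C'>j$, and the fiber of $X\to C\to C'$ is perfect by the octahedral axiom. Now iterate.
\end{chunk}

\begin{chunk}\label{homfinite}
Let $X$ be in $\D^f_+$ and $Y$ in $\D^f_-$. By (D4) and (D2), there is a morphism $P\to X$ with $P$ perfect such that
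\[
\Hom(X,Y)\to\Hom(P,Y)
\]
is injective. In particular, $\Hom(X,Y)$ is finitely generated over $R_0$, by (D3).
\end{chunk}

\begin{chunk}\label{IK}
Three further subcategories of $\D$ will be used.
\begin{itemize}
\item $\Dnil$ consists of the objects of $\D^f_-$ that are annihilated by some power of each homogeneous element of $R$ of positive degree.
\item $\sI$ consists of the objects $I$ of $\D^f_b$ such that $\Hom_*(Z,I)$ has finite length over $R_0$ for all $Z$ in $\D^f_b$.
\item $\sK$ consists of the objects $K$ of $\D^f_b$ such that $\Hom_*(K,Z)$ has finite length over $R_0$ for all $Z$ in $\D^f_b$.
\end{itemize}
All three are triangulated; for the first, use \ref{linear}. By (D2), $\Dnil$ contains $\D^f_b$. When $R=R_0$ it is all of $\D^f_-$.

For $A=R=R_0$, testing against residue fields shows that $\sI$ consists of the complexes with finite length homology and finite injective dimension, and $\sK$ of the perfect complexes with finite length homology.
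\end{chunk}

The next lemma uses Koszul objects on high powers of ring elements. These have been used before to bound Rouquier dimension from below; see \cite{BIKO,Letz2,Mifune}.

\begin{lemma}\label{koszul}
Let $h\colon P\to Y$ be a nonzero morphism with $P$ perfect and $Y$ in $\Dnil$. There exist a maximal ideal $\m$ of $R_0$, a perfect object $K$ annihilated by a power of $\m+R_{>0}$, and a morphism $\kappa\colon K\to P$ with $h\kappa\neq0$.
\end{lemma}

\begin{proof}
Choose $\m$ so that $h$ is nonzero in $\Hom(P,Y)_\m$, and let $x_1,\ldots,x_e$ be homogeneous generators of $\m+R_{>0}$. Starting from $P^0=P$ and $h^0=h$, we construct perfect objects $P^j$ and morphisms $P^j\to P^{j-1}$ such that $P^j$ is annihilated by powers of $x_1,\ldots,x_j$, and the composition $h^j\colon P^j\to P\to Y$ is nonzero in $\Hom(P^j,Y)_\m$.

Suppose $P^{j-1}$ has been constructed. Write $x=x_j$, and let $d$ be its degree. For $t\geq1$ consider an exact triangle
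\[
P^j\to P^{j-1}\xra{x^t}\shift^{-dt}P^{j-1}\to\shift P^j.
\]
It induces an exact sequence
\[
\Hom(\shift^{-dt}P^{j-1},Y)_\m\xra{x^t}\Hom(P^{j-1},Y)_\m\to\Hom(P^j,Y)_\m.
\]
For large $t$, the element $h^{j-1}$ is not in the image of the first map. Indeed, if $d>0$, then a power of $x$ annihilates $Y$. If $d=0$, then $x\in\m$, and Krull's intersection theorem applies to the $(R_0)_\m$-module $\Hom(P^{j-1},Y)_\m$, which is finitely generated by (D3). For such a $t$ the element $h^j$ is nonzero in $\Hom(P^j,Y)_\m$. By \ref{linear}, $P^j$ is annihilated by powers of $x_1,\ldots,x_j$. Finally, take $K=P^e$.
\end{proof}

We now form the Serre dual of $K$ by means of Brown representability, as in \cite{Krause}. The point is that it belongs to $\D^f_b$.

\begin{lemma}\label{serre}
Let $\m$ be a maximal ideal of $R_0$, and let $E$ be the injective hull of $R_0/\m$ over $R_0$. If $K$ is perfect and annihilated by a power of $\m+R_{>0}$, then $K$ is in $\sK$, and there is an object $I$ of $\sI$ with isomorphisms
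\begin{equation}\label{e:serre}
\Hom(Z,I)\cong\Hom_{R_0}(\Hom(K,Z),E),
\end{equation}
natural in the object $Z$ of $\D$.
\end{lemma}

\begin{proof}
Let $Z$ be perfect or in $\D^f_b$. By (D3), the $R$-module $\Hom_*(K,Z)$ is finitely generated. It is annihilated by a power of $\m+R_{>0}$, so it has finite length over $R_0$. In case (A) the same is true of $\h(K)=\Hom_*(A,K)$, and in case (S) every perfect object lies in $\D^f_b$. Thus $K$ is in $\sK$.

As $K$ is compact, the right-hand side of (\ref{e:serre}) is a cohomological functor of $Z$ that turns coproducts into products. By \cite[Theorem 3.1]{Neeman} it is represented by an object $I$ of $\D$. Naturality makes (\ref{e:serre}) $R_0$-linear, so $\Hom_*(Z,I)$ has finite length whenever $Z$ is perfect or in $\D^f_b$. It remains to show that $I$ is in $\D^f_b$. In case (A) this follows by taking $Z=A$.

In case (S), let $s\colon\X\to\Spec R$ be the structure map. The functor $\mathbf{R}s_*$ has a right adjoint $s^!$ by \cite{Neeman}, and $s^!$ takes $\D^f_-(R)$ to $\D^f_-(\X)$ by \cite[Tag 0AU1]{Stacks}. Consider the exact $R$-linear functor $\Phi\coloneqq K\otimes^{\mathbf L}s^!(-)$. By adjunction, $\Phi(E)$ represents the right-hand side of (\ref{e:serre}), so $I\cong\Phi(E)$.

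Let $y_1,\ldots,y_e$ generate a power of $\m$ that annihilates $K$, and let $L$ be the Koszul complex over $R$ on this sequence. Each $y_j$ annihilates every object in the image of $\Phi$. Since $L\otimes_RE$ is obtained from $E$ by taking the cones of $y_1,\ldots,y_e$ in turn, $\Phi(E)$ is a direct summand of $\Phi(L\otimes_RE)$. The complex $L\otimes_RE\cong\shift^e\Hom_R(L,E)$ has finite length homology, because $L$ does. Hence $I$ is in $\D^f_-$.

Finally, by (D3) and (\ref{e:serre}), there is an integer $c$ such that $\Hom(\shift^iZ,I)=0$ for all quasi-coherent sheaves $Z$ and all $|i|>c$. If $Z$ is the sheaf of $i$-cycles of $I$, then the inclusion $\shift^iZ\to I$ is surjective on $\h_i$. Therefore $\h_i(I)=0$ for $|i|>c$.
\end{proof}

\begin{proposition}\label{detect}
Let $f\colon X\to Y$ be a nonzero morphism with $X$ in $\D^f_+$ and $Y$ in $\Dnil$. There exist morphisms $v\colon K\to X$ and $u\colon Y\to I$, with $K$ in $\sK$ and $I$ in $\sI$, such that $ufv\neq0$.
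\end{proposition}

\begin{proof}
By \ref{homfinite} and Lemma \ref{koszul}, there is a morphism $v\colon K\to X$ such that $fv\neq0$, where $K$ is perfect and annihilated by a power of $\m+R_{>0}$ for some maximal ideal $\m$ of $R_0$. Let $E$ and $I$ be as in Lemma \ref{serre}. The nonzero element $fv$ is killed by a power of $\m$, so there is an $R_0$-linear map $\lambda\colon\Hom(K,Y)\to E$ with $\lambda(fv)\neq0$. Let $u\colon Y\to I$ correspond to $\lambda$ under (\ref{e:serre}). By naturality, $ufv$ corresponds to a map $\Hom(K,K)\to E$ sending $\id_K$ to $\lambda(fv)$. Hence $ufv\neq0$.
\end{proof}

\section{Levels and Ghost Index}\label{s:levels}

In this section we prove a converse ghost lemma in an abstract setting. First we recall the invariants, following \cite[Section 2]{ABIM} and \cite[Section 2]{Letz}.

\begin{chunk}\label{level}
Let $M$ be an object of a triangulated category $\T$. Set $\thick^0(M)=\{0\}$, and let $\thick^1(M)$ consist of the direct summands of finite direct sums of suspensions of $M$. For $n\geq2$, let $\thick^n(M)$ consist of the direct summands of objects $W'$ that fit into an exact triangle
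\[
F\to W'\to W\to\shift F
\]
with $F$ in $\thick^1(M)$ and $W$ in $\thick^{n-1}(M)$. These subcategories are closed under finite direct sums. The \emph{level} of $N$ with respect to $M$ is
\[
\level^M_\T(N)\coloneqq\inf\{n\geq0\mid N\in\thick^n(M)\}.
\]
Exact functors do not increase levels. The subcategories $\thick^n(M)$ are unchanged on passing to $\T^{\mathrm{op}}$, or to a thick subcategory containing $M$.
\end{chunk}

\begin{chunk}\label{ghost}
A morphism $g$ in $\T$ is \emph{$M$-ghost} if $\Hom_*(M,g)=0$, and \emph{$M$-coghost} if $\Hom_*(g,M)=0$. Each of these classes is an ideal. An \emph{$n$-fold $M$-ghost in} a subcategory is a composition of $n$ $M$-ghost maps between objects of that subcategory; for $n=0$ this means an identity map. The \emph{ghost index} $\gin^M_\T(N)$ is the infimum of the integers $n\geq 0$ such that every $n$-fold $M$-ghost in $\T$ with source $N$ is zero. The \emph{coghost index} $\cogin^M_\T(N)$ is defined in the same way from $n$-fold $M$-coghosts with target $N$.

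The ghost lemma states that an $n$-fold $M$-ghost with source in $\thick^n(M)$ is zero, and dually for coghosts; see \cite[Lemma 2.2]{Beli} or \cite[Lemma 4.11]{Rouq}.
\end{chunk}

\begin{chunk}\label{hyp}
For the rest of the section, $\U$ is an $R_0$-linear triangulated category, $\T$ is a thick subcategory of $\U$, $\sJ$ is a triangulated subcategory of $\T$, and $M$ is an object of $\T$. We assume the following.
\begin{enumerate}
\item[(H1)] Each $Y$ in $\U$ fits into an exact triangle $F\xra{p}Y\xra{g}Y'\xra{q}\shift F$ in $\U$ such that $g$ is $M$-ghost, and every morphism from an object of $\T$ to $F$ factors through a split monomorphism $F'\to F$ with $F'$ in $\thick^1(M)$.
\item[(H2)] For each $J$ in $\sJ$, the $R_0$-module $\Hom_*(M,J)$ has finite length.
\item[(H3)] For each nonzero $f\colon X\to Y$ with $X$ in $\T$ and $Y$ in $\U$, there is a morphism $u\colon Y\to J$ with $J$ in $\sJ$ and $uf\neq0$.
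\end{enumerate}
\end{chunk}

\begin{theorem}\label{abstract}
In the setting of \ref{hyp}, let $f\colon X\to Y$ be a morphism with $X$ in $\T$ and $Y$ in $\U$, and let $n\geq0$. If $f$ does not factor through an object of $\thick^n(M)$, then there are morphisms
\[
Y\xra{u}J^0\xra{g^1}J^1\to\cdots\xra{g^n}J^n
\]
such that each $J^i$ is in $\sJ$, each $g^i$ is $M$-ghost, and $g^n\cdots g^1uf\neq0$.
\end{theorem}

The proof rests on two lemmas. The first is a version for morphisms of a familiar compactness argument; compare \cite[Proposition 2.2.4]{BvdB} and \cite[Section 4]{OS}. The second replaces the truncations used in \cite{OS}.

\begin{lemma}\label{step}
Let $f\colon X\to Y$ be a morphism with $X$ in $\T$ and $Y$ in $\U$, let $g\colon Y\to Y'$ be as in \textup{(H1)}, and let $n\geq1$. If $gf$ factors through an object of $\thick^{n-1}(M)$, then $f$ factors through an object of $\thick^n(M)$.
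\end{lemma}

\begin{proof}
Write $gf=ba$ with $a\colon X\to W$, $b\colon W\to Y'$ and $W$ in $\thick^{n-1}(M)$. By (H1), $qb=(\shift\iota)c$, where $\iota\colon F'\to F$ is a split monomorphism, $F'$ is in $\thick^1(M)$, and $c\colon W\to\shift F'$. Form an exact triangle
\[
F'\to W'\xra{e}W\xra{c}\shift F'.
\]
Then $W'$ is in $\thick^n(M)$. Since $(\shift\iota)ca=qgf=0$, we have $ca=0$, and so $a=ea'$ for some $a'\colon X\to W'$. Since $qbe=(\shift\iota)ce=0$, we have $be=gb'$ for some $b'\colon W'\to Y$. Now
\[
g(f-b'a')=ba-bea'=0.
\]
Hence $f-b'a'$ factors through $F$, and therefore, by (H1), through an object $F''$ of $\thick^1(M)$. Thus $f$ factors through $W'\oplus F''$, which is in $\thick^n(M)$.
\end{proof}

\begin{lemma}\label{factor}
Every $M$-ghost map $g\colon Y\to J$ with $Y$ in $\U$ and $J$ in $\sJ$ factors as $Y\to J'\xra{g'}J$, where $J'$ is in $\sJ$ and $g'$ is $M$-ghost.
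\end{lemma}

\begin{proof}
Form an exact triangle $Y\xra{g}J\xra{v}C\to\shift Y$. As $g$ is $M$-ghost, $\Hom_*(M,v)$ is injective. By (H2), among the morphisms $w\colon C\to J''$ with $J''$ in $\sJ$ we may choose one for which the kernel of
\[
\Hom_*(M,wv)\colon\Hom_*(M,J)\to\Hom_*(M,J'')
\]
has the least length.

Suppose this kernel contains a nonzero morphism $a\colon\shift^iM\to J$. Then $va\neq0$, so (H3) gives $w'\colon C\to J'''$ with $J'''$ in $\sJ$ and $w'va\neq0$. The morphism $(w,w')\colon C\to J''\oplus J'''$ has a strictly smaller associated kernel, which is a contradiction. So $\Hom_*(M,wv)$ is injective.

Now form an exact triangle $J'\xra{g'}J\xra{wv}J''\to\shift J'$. The object $J'$ is in $\sJ$, and $g'$ is $M$-ghost because $\Hom_*(M,wv)$ is injective. Since $wvg=0$, the map $g$ factors through $g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
We use induction on $n$. The case $n=0$ is (H3). Let $n\geq1$, and take $g\colon Y\to Y'$ as in (H1). By Lemma \ref{step}, $gf$ does not factor through an object of $\thick^{n-1}(M)$. The induction hypothesis gives
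\[
Y'\xra{u'}J^1\xra{g^2}\cdots\xra{g^n}J^n
\]
with each $J^i$ in $\sJ$, each $g^i$ an $M$-ghost, and $g^n\cdots g^2u'gf\neq0$. The map $u'g\colon Y\to J^1$ is $M$-ghost. By Lemma \ref{factor} it equals $g^1u$, where $u\colon Y\to J^0$ has target in $\sJ$ and $g^1\colon J^0\to J^1$ is $M$-ghost.
\end{proof}

\section{The Converse Ghost Lemma}\label{s:main}

In this section $\D$ is as in \ref{setting}, and $\sI$ and $\sK$ are as in \ref{IK}. We state the main theorem and derive its corollaries; its proof comes at the end of the section.

\begin{theorem}\label{main}
Let $M$ be an object and $f\colon X\to Y$ a morphism of $\D^f_b$. For each $n\geq0$ the following are equivalent:
\begin{enumerate}
\item $f$ factors through an object of $\thick^n(M)$;
\item $gf=0$ for every $n$-fold $M$-ghost $g$ in $\D^f_b$ with source $Y$;
\item $guf=0$ for every $u\colon Y\to I$ with $I$ in $\sI$ and every $n$-fold $M$-ghost $g$ in $\sI$ with source $I$;
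\item $fg=0$ for every $n$-fold $M$-coghost $g$ in $\D^f_b$ with target $X$;
\item $fvg=0$ for every $v\colon K\to X$ with $K$ in $\sK$ and every $n$-fold $M$-coghost $g$ in $\sK$ with target $K$.
\end{enumerate}
\end{theorem}

The identity of $N$ factors through an object of $\thick^n(M)$ exactly when $N$ is in $\thick^n(M)$. Taking $f=\id_N$ therefore gives the next result. By Example \ref{examples} it contains Theorems \ref{intro1} and \ref{intro2}.

\begin{corollary}\label{c:equal}
For all $M$ and $N$ in $\D^f_b$,
\[
\gin^M_{\D^f_b}(N)=\level^M_{\D^f_b}(N)=\cogin^M_{\D^f_b}(N).
\]
\end{corollary}

The following sharpens \cite[Theorem 3.1 and Corollary 3.2]{LP}.

\begin{corollary}\label{c:local}
Let $R$ be a commutative noetherian ring. For $M$ and $N$ in $\D^f_b(R)$,
\[
\level^M_{\D^f_b(R)}(N)=\gin^M_{\D^f_b(R)}(N)=\max_{\p\in\Spec R}\gin^{M_\p}_{\D^f_b(R_\p)}(N_\p).
\]
Here the maximum is attained, also when it is infinite.
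\end{corollary}

\begin{proof}
Letz proved that the level is the supremum of the levels at all primes, and that it is finite when each of these is finite \cite[Corollary 3.4 and Theorem 3.6]{Letz}. Apply Corollary \ref{c:equal} to $R$ and to each $R_\p$.
\end{proof}

Lank and Olander \cite[Theorem 1.1]{LO} showed that on any noetherian scheme the generation time of an object can be computed on perfect complexes. In the present setting, either $\sI$ or $\sK$ is already enough.

\begin{corollary}\label{c:time}
For each $M$ in $\D^f_b$,
\[
\sup_{N\in\D^f_b}\level^M_\D(N)=\sup_{I\in\sI}\level^M_\D(I)=\sup_{K\in\sK}\level^M_\D(K).
\]
\end{corollary}

\begin{proof}
If $\level^M_\D(N)>n$, then condition (3) of Theorem \ref{main} fails for $\id_N$. So some $I$ in $\sI$ is the source of a nonzero $n$-fold $M$-ghost, and $\level^M_\D(I)>n$ by the ghost lemma. For $\sK$, use condition (5).
\end{proof}

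To prove Theorem \ref{main} we apply Theorem \ref{abstract} twice, once in $\D$ and once in its opposite. Only (H1) remains to be checked. The sums that appear are those used in \cite{OS} and their duals.

\begin{lemma}\label{approx}
For each $M$ in $\D^f_b$, the hypotheses in \ref{hyp} hold for both of the following triples $(\U,\T,\sJ)$:
\[
\bigl(\Dnil,\ \D^f_b,\ \sI\bigr)\qquad\text{and}\qquad\bigl((\D^f_+)^{\mathrm{op}},\ (\D^f_b)^{\mathrm{op}},\ \sK^{\mathrm{op}}\bigr).
\]
\end{lemma}

\begin{proof}
In both cases (H2) holds by the definitions in \ref{IK}. Condition (H3) follows from Proposition \ref{detect}, since $\D^f_b$ is contained in both $\D^f_+$ and $\Dnil$.

We verify (H1) for the first triple. Let $Y$ be in $\Dnil$. The $R_0$-module $\Hom(\shift^iM,Y)$ is finitely generated by \ref{homfinite}, and it is zero for $i\gg0$ by (D2). Choose $b_i$ generators for it, with $b_i=0$ for $i\gg0$. They define a morphism
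\[
p\colon F\coloneqq\coprod_{i\in\Z}\shift^iM^{b_i}\to Y
\]
for which $\Hom_*(M,p)$ is surjective. So the map $g\colon Y\to Y'$ to the cone of $p$ is $M$-ghost. As $M$ has bounded homology, $F$ is in $\D^f_-$. An element of $R$ that annihilates $M$ also annihilates $F$. Hence $F$ and $Y'$ are in $\Dnil$.

Given $X$ in $\D^f_b$, write $F=F'\oplus F''$, where $F'$ is the sum of the terms with $i\geq a$ and $F''$ is the sum of the others. Then $F'$ is in $\thick^1(M)$. For $a\ll0$ we have $\sup F''<\inf X$, so by (D2) every morphism $X\to F$ factors through $F'$.

For the second triple, let $Y$ be in $\D^f_+$. The $R_0$-module $\Hom(Y,\shift^iM)$ is finitely generated, and it is zero for $i\ll0$. Choose $b_i$ generators, with $b_i=0$ for $i\ll0$, and set $F\coloneqq\coprod_i\shift^iM^{b_i}$. This is an object of $\D^f_+$. For each perfect $P$, (D3) gives $\Hom(P,\shift^iM)=0$ for $|i|\gg0$. So $\Hom(P,-)$ takes the canonical map $F\to\prod_i\shift^iM^{b_i}$ to a bijection, and by (D1) that map is an isomorphism. The chosen generators thus define a morphism $Y\to F$, and its fiber $Y'\to Y$ is an $M$-coghost in $\D^f_+$.

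Given $X$ in $\D^f_b$, write $F=F'\oplus F''$, where now $F'$ is the finite sum of the terms with $i\leq a$. For $a\gg0$ we have $\inf F''>\sup X$, so every morphism $F\to X$ factors through the projection $F\to F'$. This is (H1) in the opposite category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=0$, each of (1), (2) and (4) says that $f=0$, and so implies (3) and (5). For $n\geq1$, composing an $n$-fold ghost with any morphism gives an $n$-fold ghost, and likewise for coghosts. Hence (2) implies (3), (4) implies (5), and by the ghost lemma (1) implies (2) and (4).

For every $n\geq0$, Theorem \ref{abstract} applied to the first triple in Lemma \ref{approx} shows that (3) implies (1). Applied to the second triple, it shows that (5) implies (1).
\end{proof}

\begin{remark}
The object $M$ cannot be replaced by an infinite family. Let $R$ be a discrete valuation ring with uniformizer $t$, and let $y\colon R\to Y$ be a morphism in $\D^f_b(R)$ that is $R/(t^j)$-ghost for every $j$. Then $y$ kills the connecting maps $\shift^{-1}R/(t^j)\to R$, so it lies in $\bigcap_jt^j\h_0(Y)=0$. Yet $R$ is not in the thick subcategory generated by the modules $R/(t^j)$.
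\end{remark}

\section{Failure of the Converse Ghost Lemma}\label{s:counter}

This section proves Theorem \ref{intro3}. We keep the notation $\D^f_b$ for complexes with bounded and degreewise finitely generated, or coherent, homology. The first example shows that properness cannot be dropped from Theorem \ref{intro2}(3).

\begin{theorem}\label{surface}
Over any algebraically closed field $k$ of characteristic zero there is a smooth quasi-projective surface $\X$ with the following properties, where $\cO=\cO_\X$ and $\T=\D^f_b(\X)$.
\begin{enumerate}
\item $\gin^\cO_\T(N)\leq3$ and $\cogin^\cO_\T(N)\leq3$ for every vector bundle $N$ on $\X$.
\item For each $n$ in $\{1,2,\ldots,\infty\}$ there is a vector bundle $N$ with $\level^\cO_\T(N)=n$.
\end{enumerate}
\end{theorem}

The surface is a higher genus variant of Serre's affine line bundle over an elliptic curve \cite[Chapter VI, Example 3.2]{HarAmple}. We construct it, show that ghost maps on it are very restricted, and then prove the theorem.

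\begin{chunk}\label{construction}
Let $C$ be a smooth connected projective curve over $k$ of genus at least $2$, with canonical bundle $\omega$. Since $\h^1(C,\omega)\neq0$, there is a nonsplit exact sequence
\[
0\to\cO_C\xra{\sigma}V\to\omega^{-1}\to0.
\]
Set $\cA\coloneqq\Sym(V)/(\sigma(1)-1)$, and let $\pi\colon\X\to C$ be the relative spectrum of $\cA$. Locally on $C$, the algebra $\cA$ is a polynomial algebra in one variable. The degree filtration $\cO_C=\cA_0\subset\cA_1\subset\cdots$ is globally defined, with
\[
\cA_1=V\qquad\text{and}\qquad\cA_j/\cA_{j-1}\cong\omega^{-j}.
\]
So $\X$ is a smooth integral surface. As $\pi$ is affine, $\pi^*L$ is ample whenever $L$ is ample on $C$. In particular, $\X$ is quasi-projective.
\end{chunk}

\begin{lemma}\label{geometry}
The surface $\X$ has the following properties.
\begin{enumerate}
\item $\h^i(\X,F)=0$ for every coherent sheaf $F$ and every $i\geq2$.
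\item $\h^0(\X,\cO)=k$, and $\h^0(\X,\pi^*L)=0$ for line bundles $L$ on $C$ of negative degree.
\item $\h^1(\X,\pi^*L)\neq0$ for every line bundle $L$ on $C$.
\item Every coherent torsion sheaf $T$ is globally generated and has $\h^1(\X,T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ is affine, $\h^i(\X,F)=\h^i(C,\pi_*F)$, which gives (1). We have $\pi_*\pi^*L=L\otimes\cA$, and (2) follows from the filtration of $\cA$, because $\omega$ has positive degree.

For (3), choose $m\geq1$ such that $L\otimes\omega^{-j}$ has negative degree for all $j\geq m$. Then $\h^0(C,L\otimes\cA/\cA_m)=0$, so $\h^1(C,L\otimes\cA_m)$ embeds in $\h^1(C,L\otimes\cA)$. It also surjects onto $\h^1(C,L\otimes\omega^{-m})$, which is nonzero by Riemann--Roch.

For (4), we first show that $\X$ contains no proper integral curve $Z$. For such a curve, the map $\nu\colon Z\to C$ would be proper and affine, hence finite and surjective. So $\nu_*\cO_Z$ would be locally free of some rank $d\geq1$, and the composition
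\[
V\subset\cA\to\nu_*\cO_Z\xra{\frac1d\operatorname{tr}}\cO_C
\]
would split $\sigma$, a contradiction. Now an integral curve that is not proper is affine, and a noetherian scheme is affine if its reduced irreducible components are; see \cite[Exercises IV.1.4, III.3.1 and III.3.2]{Har}. So every closed subscheme of $\X$ of dimension at most one is affine. A coherent torsion sheaf is a module over such a subscheme, and (4) follows.
\end{proof}

\begin{lemma}\label{sheafghost}
Let $g\colon B\to B'$ be an $\cO$-ghost map in $\D^f_b(\X)$. For each $i$, the map of sheaves $\h_i(g)$ vanishes on the torsion subsheaf of $\h_i(B)$, and its image is a torsion sheaf.
\end{lemma}

\begin{proof}
By Lemma \ref{geometry}(1), for each vector bundle $N$ the hypercohomology spectral sequence reduces to exact sequences, natural in $B$,
\begin{equation}\label{e:hyper}
0\to\h^1(\X,N^\vee\otimes\h_{i+1}(B))\to\Hom(\shift^iN,B)\to\h^0(\X,N^\vee\otimes\h_i(B))\to0.
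\end{equation}
Taking $N=\cO$ shows that $\phi\coloneqq\h_i(g)\colon F\to F'$ induces zero on both $\h^0(\X,-)$ and $\h^1(\X,-)$. The torsion subsheaf of $F$ is globally generated by Lemma \ref{geometry}(4), so $\phi$ vanishes on it.

Suppose the image of $\phi$ is not torsion, so that $\phi$ is nonzero at the generic point. For a sufficiently ample line bundle $L$ on $C$, the sheaf $\mathcal{H}om(F',\pi^*L)$ is globally generated. Hence there is a map $\psi\colon F'\to\pi^*L$ with $\psi\phi\neq0$. The cokernel of $\psi\phi$ is torsion. By parts (1) and (4) of Lemma \ref{geometry}, the map
\[
\h^1(\X,\psi\phi)\colon\h^1(\X,F)\to\h^1(\X,\pi^*L)
\]
is surjective. It is also zero, and this contradicts Lemma \ref{geometry}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
(1) Let $N$ be a vector bundle, and consider $\cO$-ghost maps
\[
N\xra{g^1}B^1\xra{g^2}B^2\xra{g^3}B^3.
\]
By Lemma \ref{sheafghost}, $\h_0(g^2g^1)=0$. So in (\ref{e:hyper}) the morphism $g^2g^1$ comes from a class in $\h^1(\X,N^\vee\otimes\h_1(B^2))$. By the same lemma, $\h_1(g^3)$ factors through a torsion sheaf, and therefore kills this class by Lemma \ref{geometry}(4). Thus $g^3g^2g^1=0$, and $\gin^\cO_\T(N)\leq3$.

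As $\X$ is smooth, $\mathbf{R}\mathcal{H}om(-,\cO)$ is a duality on $\T$. It fixes $\cO$, preserves vector bundles, and interchanges $\cO$-ghosts and $\cO$-coghosts. This gives the bound on the coghost index.

(2) Call a sheaf \emph{unipotent} if it has a finite filtration whose quotients are isomorphic to $\cO$. The endomorphism ring of $\cO$ is the field $k$. By \cite[1.2]{Ringel}, it follows that the unipotent sheaves are closed under kernels, cokernels and extensions, and form an abelian length category whose only simple object is $\cO$. Loewy length in this category does not increase on subquotients and is subadditive in extensions. Induction on $n$ then shows that the homology sheaves of any object of $\thick^n(\cO)$ are unipotent of Loewy length at most $n$.

If $L$ has negative degree, then $\pi^*L$ has no nonzero sections. So it is not unipotent, and its level is infinite.

For the finite values, set $U_0=0$ and $U_1=\cO$. Given $U_{n-2}\subset U_{n-1}$ with quotient $\cO$, the map $\h^1(\X,U_{n-1})\to\h^1(\X,\cO)$ is surjective with nonzero target, by parts (1) and (3) of Lemma \ref{geometry}. A class with nonzero image defines an extension
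\[
0\to U_{n-1}\to U_n\to\cO\to0
\]
for which $U_n/U_{n-2}$ is a nonsplit extension of $\cO$ by $\cO$. The only simple unipotent subsheaf of $U_n$ is $U_1$. Indeed, one that is contained in $U_j$ but not in $U_{j-1}$, with $j\geq2$, would split $U_j/U_{j-2}$. The same reasoning applies to each $U_n/U_i$, so $U_n$ has Loewy length $n$. Hence $\level^\cO_\T(U_n)\geq n$, and the filtration by the $U_j$ gives equality.
\end{proof}

\begin{remark}
Dimension two is the least possible. Let $\X$ be separated, of finite type and of dimension at most one over a field $k$. Choose a compactification $\overline{\X}$ in which the complement of $\X$ is the support of an effective Cartier divisor $D$. The dimension of $\h^1(\overline{\X},\cO(nD))$ is non-increasing in $n$, hence eventually constant. So for large $n$ some section of $\cO(nD)$ vanishes nowhere on $D$. Together with the canonical section it defines a morphism $\overline{\X}\to\mathbb{P}^1$ under which $\X$ is the preimage of $\mathbb{A}^1$. Thus $\X$ is proper over $k[t]$, and Theorem \ref{intro2} applies. We do not know whether the converse ghost lemma holds for all quasi-affine noetherian schemes.
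\end{remark}

The next example shows that a noetherian ring need not satisfy either lemma when it is not finite over its center.

\begin{example}\label{cozzens}
Let $\Lambda$ be the ring of linear differential operators in $\partial$ over a universal differential field of characteristic zero. Cozzens \cite{Cozzens} proved that $\Lambda$ is a simple ring and a principal left and right ideal domain, that it has a unique simple module up to isomorphism, and that this module is injective. The anti-automorphism that fixes the field and sends $\partial$ to $-\partial$ shows that it does not matter on which side modules are taken. Set $S=\Lambda/\Lambda\partial$, the simple left module, and $\T=\D^f_b(\Lambda)$. We claim that
\[
\gin^S_\T(\Lambda)\leq2,\qquad\cogin^S_\T(\Lambda)\leq2,\qquad\level^S_\T(\Lambda)=\infty.
\]
The level is infinite because $\Lambda$ does not have finite length.

Every finitely generated $\Lambda$-module is isomorphic to some $\Lambda^a\oplus S^b$. As $\Lambda$ is hereditary, every object of $\T$ is a finite sum of suspensions of $\Lambda$ and $S$. Write an $S$-ghost map as a matrix with respect to such decompositions. Its entries are $S$-ghost, so those with source $\shift^iS$ are zero. An endomorphism of $\Lambda$ is right multiplication by an element $a$, and it induces right multiplication by $a$ on
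\[
\Ext^1_\Lambda(S,\Lambda)\cong\Lambda/\partial\Lambda.
\]
This nonzero right module is faithful, because $\Lambda$ is simple. So the endomorphism is $S$-ghost only if $a=0$. Hence the only possible nonzero entries have the form $\shift^i\Lambda\to\shift^iS$, and any composition of two $S$-ghost maps is zero.

The functor $\mathbf{R}\Hom_\Lambda(-,\Lambda)$, combined with the anti-automorphism above, is a duality on $\T$ that fixes $\Lambda$ and sends $S$ to $\shift^{-1}S$. This gives the bound on the coghost index.
\end{example}

Finally, in Theorem \ref{intro2}(2) it is not enough for $\h(A)$ to be noetherian in each degree.

\begin{example}\label{dgexample}
Let $k$ be a field, and let $B$ be $k[[t]]$ or $k[t]/(t^2)$. Consider the trivial extension
\[
A\coloneqq B\ltimes V,\qquad V\coloneqq\bigoplus_{j\geq1}\shift^{2j}k,
\]
with zero differential, and set $\T=\D^f_b(A)$. View $B$ and $k$ as DG $A$-modules through $A\to B$. Restricting scalars along $A\to B$ and along $B\to A$ shows that
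\[
\level^B_\T(k)=\level^B_{\D(B)}(k).
\]
This number is $2$ for $B=k[[t]]$, and $\infty$ for $B=k[t]/(t^2)$. We claim that nevertheless
\[
\gin^B_\T(k)=\cogin^B_\T(k)=1.
\]

Let $g\colon k\to Y$ be a $B$-ghost map in $\T$. Consider the exact triangle
\[
A\to B\xra{\theta}\shift V\to\shift A
\]
in $\D(A)$, and the split epimorphisms $p_j\colon\shift V\to\shift^{2j+1}k$. Since $g$ is $B$-ghost, $(\shift^{2j+1}g)p_j\theta=0$. So $(\shift^{2j+1}g)p_j$ factors through a morphism $\shift A\to\shift^{2j+1}Y$. But
\[
\Hom(\shift A,\shift^{2j+1}Y)\cong\h_{-2j}(Y)=0\quad\text{for }j\gg0.
\]
Hence $g=0$, and $\gin^B_\T(k)=1$.

Since $B$ is Gorenstein, it has a bounded injective resolution $J$ over itself, and $\Hom_B(-,J)$ is a duality on $\T$. It fixes $B$ and $k$ up to suspension, so the coghost index is $1$ as well.
\end{example}

\end{document}
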